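\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ml}{\mathfrak l}
\newcommand{\q}{\mathfrak q}
\newcommand{\g}{\mathfrak g}
\newcommand{\V}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\dsq}{\mathbin{\dot\sqcup}}
\newcommand{\rs}{\rightsquigarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Open-closed Hochschild cohomology without brace relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Yuan's theorem that the open-closed
Hochschild cohomology of an open-closed homotopy algebra is a Gerstenhaber
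algebra. The cup product is described as a connecting map, and each axiom then
follows by applying the differential to a single operator. No brace relation
is used, and the ground field is arbitrary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gerstenhaber \cite{Ger} found two operations on the Hochschild cohomology of an
associative algebra, a bracket and a cup product. The bracket has a transparent
explanation: cochains are coderivations of the bar construction, and the
bracket is their commutator \cite{Sta}. The axioms involving the product are
usually verified by expanding iterated braces, particularly for $A_\infty$
algebras \cite{Get,GJ,GV}. Can these axioms also be read off from commutators?
We show that they can, and that the argument is unaffected by the presence of
closed strings.

An \emph{open-closed homotopy algebra} (OCHA), in the sense of Kajiura and
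Stasheff \cite{KS}, consists of an $L_\infty$ algebra $(B,\ml)$, a graded space
$A$, and a solution $\q$ of the equation $\q\{\q\}=\widehat\ml(\q)$ in
\[
C^{\bullet,\bullet}(B;A,A)=\prod_{(\ell,k)\neq(0,0)}
\Hom(B^{\wedge\ell}\otimes A^{\otimes k},A).
\]
The notation is recalled below. Our purpose is a simpler proof of the following
result, with the same complex and the same operations as in \cite{Y1}.

\begin{thm}[{Yuan \cite[Theorem 1.1]{Y1}}]\label{main}
Let $(B,A,\ml,\q)$ be an OCHA over a field. Then
\begin{equation}\label{delta}
\delta D=\q\{D\}-(-1)^{|D|}D\{\q\}+(-1)^{|D|}\,\widehat\ml(D)
\end{equation}
is a differential on $C^{\bullet,\bullet}(B;A,A)$. The operations
\begin{equation}\label{ops}
[D,E]=D\{E\}-(-1)^{|D||E|}E\{D\},\qquad
D\smallsmile E=(-1)^{|D|+1}\q\{D,E\}
\end{equation}
descend to its cohomology $HH(B;A,A)$ and make it a Gerstenhaber algebra.
\end{thm}

The proof in \cite{Y1} establishes open-closed brace relations and a
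compatibility of $\widehat\ml$ with the braces. It then derives the four
properties of the product from eleven brace expansions. The later work on BV
structures \cite{Y2} and on noncommutative calculus \cite{Yu} builds on that
formalism. One can also obtain the brace relations from a convolution operad
and appeal to the general theory \cite{GJ,GV}, but the verification of the
axioms by brace expansions is then contained in the cited results.

We instead regard cochains as coderivations of a differential graded coalgebra
$(X,\Delta,Q)$, and let $\delta=[Q,-]$ act on operators that need not be
coderivations. Suppose that $D,E$ are cocycles and that an operator $H$
satisfies
\[
\Delta H=(H\otimes1+D\otimes E+1\otimes H)\Delta .
\]
Then $\delta H$ is a coderivation. Under a mild normalization of $H$, it
represents $\pm D\smallsmile E$ \emph{whichever $H$ is chosen}. The freedom to
choose $H$ does all the work. Writing $\langle D_1,\dots,D_n\rangle$ for the
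operator that inserts $D_1,\dots,D_n$ into a word, we make four choices:
\begin{center}
\begin{tabular}{lll}
\emph{property} & \emph{operator $H$} & \emph{$\delta H$}\\ \hline
well-definedness & $\delta\langle D,E\rangle$ & $0$\\
associativity & $\delta\langle D,E,F\rangle$ & $0$\\
commutativity & the composite $DE$ & $0$\\
Leibniz rule & $[D,\langle E,F\rangle]$ & $\pm[D,E\smallsmile F]$
\end{tabular}
\end{center}
The only combinatorial fact needed about insertions is a rule for cutting a
word in two (Lemma \ref{cut}). The closed strings appear only as a summand of
$Q$, so there are no correction terms to cancel.

Several ingredients are known. The coalgebra $X$ and its differential are due
to Kajiura--Stasheff \cite{KS}, and its coderivations were determined in
characteristic zero by Hoefel \cite{Hoe}; Lemma \ref{coder} uses the same
standard argument. For $B=0$, the insertion operators and the cutting rule are
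the familiar coalgebra action of the bar construction of Hochschild cochains on
the bar construction of $A$; see \cite{GJ}, \cite[\S5]{Kel} and
\cite[\S5.4]{Tsy}. The description of the product is suggested by the vanishing
of the second Hochschild cohomology of a free algebra \cite{CQ}, and by the
duality between the Hochschild cohomologies of an algebra and of its bar
construction \cite{FMT}. Our contribution is the derivation of the axioms from
this description, which we have not found in the literature. None of the
results just mentioned is assumed in the proof.

\section{Preliminaries}

We follow the conventions of \cite{Y1}. All degrees are shifted degrees, and
$\Hom$, $\End$ and products of graded spaces are formed degree by degree.
Elements appearing in formulas are homogeneous. Commutators and tensor products
of maps obey the Koszul rule.

Put $[k]=\{1,\dots,k\}$. The symbol $\sqcup$ denotes a partition into subsets,
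and $\dsq$ a partition into consecutive intervals; empty parts are allowed. For
$y_i\in B$ and $x_i\in A$, let $y_J$ be the graded symmetric product and $x_I$
the tensor product of the indicated letters, in increasing order of index. In
explicit formulas, $\pm$ is the Koszul sign of the permutation that carries the
symbols on the left-hand side, operations included, to their order in the given
term. These signs multiply when permutations are composed.

\subsection{The open-closed coalgebra}
Let
\[
X=\bigoplus_{\ell,k\geqslant0}B^{\wedge\ell}\otimes A^{\otimes k},\qquad
\Delta(y_{[\ell]};x_{[k]})=
\sum_{\substack{J\sqcup J'=[\ell]\\ I\dsq I'=[k]}}
\pm\,(y_J;x_I)\otimes(y_{J'};x_{I'}).
\]
This is a coassociative coalgebra. Write $\one$ for the empty word, which spans
the summand $(\ell,k)=(0,0)$. The space of cochains is
\[
C:=C^{\bullet,\bullet}(B;A,A)=\{D\in\Hom(X,A): D(\one)=0\}.
\]
Let $p:X\to A$ be the projection to the summand $(0,1)$, and let $\pi:X\to X$
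be the projection onto the sum of the summands with $k=0$. For $H\in\End(X)$
put $H^+=H\otimes1+1\otimes H$. We call $H$ a \emph{coderivation} if
$\Delta H=H^+\Delta$.

\subsection{$L_\infty$ algebras}
An $L_\infty$ structure $\ml$ on $B$ is a family of degree one maps
$B^{\wedge\ell}\to B$, $\ell\geqslant1$, with
$\sum_{J\sqcup J'=[\ell]}\pm\,\ml(\ml(y_J)\wedge y_{J'})=0$. Here and below
$\ml(y_\varnothing)=0$. Define
\[
d_\ml(y_{[\ell]};x_{[k]})=\sum_{J\sqcup J'=[\ell]}
\pm\,(\ml(y_J)\wedge y_{J'};x_{[k]}),
\qquad \widehat\ml(D)=D\circ d_\ml\quad(D\in C).
\]
Clearly $\pi d_\ml=d_\ml\pi$, $\ p\,d_\ml=0$ and $d_\ml(\one)=0$.

\begin{lem}\label{dl}
The operator $d_\ml$ is a coderivation, and $d_\ml^2=0$.
\end{lem}

\begin{proof}
In $\Delta d_\ml$ the letter $\ml(y_J)$ goes either to the first factor or to
the second. The two cases give $(d_\ml\otimes1)\Delta$ and
$(1\otimes d_\ml)\Delta$. In $d_\ml^2$, the nested terms
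$\ml(\ml(y_{J_1})\wedge y_{J_2})\wedge y_{J_3}$ add up to zero for each $J_3$,
by the $L_\infty$ relation. The other terms are
$\ml(y_{J_2})\wedge\ml(y_{J_1})\wedge y_{J_3}$ with $J_1,J_2$ disjoint and
nonempty. They cancel in pairs under $J_1\leftrightarrow J_2$, which exchanges
the two odd symbols $\ml$.
\end{proof}

\section{Insertion operators and coderivations}

\subsection{Insertions}
For $D_1,\dots,D_n\in C$ define an operator on $X$, of degree $\sum|D_i|$, by
\begin{multline}\label{ins}
\langle D_1,\dots,D_n\rangle(y_{[\ell]};x_{[k]})\\
=\sum\pm\,\big(y_J;\ x_{I_0},D_1(y_{L_1};x_{K_1}),x_{I_1},\dots,
D_n(y_{L_n};x_{K_n}),x_{I_n}\big).
\end{multline}
The sum is over $[\ell]=J\sqcup L_1\sqcup\dots\sqcup L_n$ and
$[k]=I_0\dsq K_1\dsq I_1\dsq\cdots\dsq K_n\dsq I_n$. For $n=0$ this is the
identity. The open-closed braces of \cite[\S3.2]{Y1}, signs included, are by
definition
\[
D\{E_1,\dots,E_n\}=D\circ\langle E_1,\dots,E_n\rangle\in C .
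\]

We work in the space
\[
\V=\{H\in\End(X):\ \pi H=0,\ H(\one)=0\},
\]
which is closed under composition. Each term of \eqref{ins} has at least $n$
letters from $A$, and cochains vanish on $\one$. Hence
$\langle D_1,\dots,D_n\rangle\in\V$ for $n\geqslant1$, and
\begin{equation}\label{proj}
p\langle D\rangle=D,\qquad p\langle D_1,\dots,D_n\rangle=0\quad(n\geqslant2).
\end{equation}

\subsection{A key lemma}

\begin{lem}[Cutting rule]\label{cut}
We have
\[
\Delta\langle D_1,\dots,D_n\rangle=\sum_{i=0}^n
\big(\langle D_1,\dots,D_i\rangle\otimes
\langle D_{i+1},\dots,D_n\rangle\big)\Delta .
\]
\end{lem}

\begin{proof}
A term on the left is given by a term of \eqref{ins}, a partition
$J=J'\sqcup J''$, and a cut in the word of letters from $A$. Choosing the cut
amounts to choosing an index $i$ and a splitting $I_i=I'\dsq I''$. The
resulting term is
\[
\pm\big(y_{J'};x_{I_0},\dots,D_i(y_{L_i};x_{K_i}),x_{I'}\big)\otimes
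\big(y_{J''};x_{I''},D_{i+1}(y_{L_{i+1}};x_{K_{i+1}}),\dots,x_{I_n}\big).
\]
The $i$-th summand on the right divides the inputs between the two factors
first and inserts afterwards. It produces each of these terms exactly once. On
both sides, the sign is the Koszul sign of the permutation from
$D_1,\dots,D_n,y_{[\ell]},x_{[k]}$ to the displayed order.
\end{proof}

In particular $\langle D\rangle$ is a coderivation. Let $\g\subset\V$ be the
subspace of coderivations.

\begin{lem}\label{coder}
A coderivation $H$ with $\pi H=0$ and $pH=0$ is zero. Consequently
$D\mapsto\langle D\rangle$ is an isomorphism $C\to\g$, with inverse
$H\mapsto pH$.
\end{lem}

\begin{proof}
Let $\Delta^{(k)}:X\to X^{\otimes(k+1)}$ be the iterated coproduct. Then
$(\pi\otimes p^{\otimes k})\Delta^{(k)}$ is the projection of $X$ to
$\bigoplus_\ell B^{\wedge\ell}\otimes A^{\otimes k}$. Since
$\Delta^{(k)}H=\sum(1\otimes\cdots\otimes H\otimes\cdots\otimes1)\Delta^{(k)}$,
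each of these projections kills $H$. For the second claim, use \eqref{proj} and
apply the first claim to $H-\langle pH\rangle$, where $H\in\g$.
\end{proof}

\subsection{Failure of the coderivation rule}
For $H\in\End(X)$ and $t\in\End(X)\otimes\End(X)$ of the same degree, write
\[
H\rs t\qquad\text{if}\qquad \Delta H=(H^++t)\Delta .
\]
This relation is linear in the pair $(H,t)$, and $H\rs0$ means that $H$ is a
coderivation.

\begin{lem}\label{rules}
Let $D,E$ be coderivations of $X$. Then:
\begin{enumerate}
\item[(a)] $DE\rs D\otimes E+(-1)^{|D||E|}E\otimes D$;
\item[(b)] if $H\rs\sum_jF_j\otimes G_j$, then
$[D,H]\rs\sum_j\big([D,F_j]\otimes G_j
+(-1)^{|D||F_j|}F_j\otimes[D,G_j]\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), expand the product in $\Delta DE=D^+E^+\Delta$. For (b), put
$t=\sum_jF_j\otimes G_j$. Then $\Delta[D,H]=[D^+,H^++t]\Delta$. Here
$[D^+,H^+]=[D,H]^+$, and $[D^+,t]$ is the stated sum.
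\end{proof}

\section{Hochschild cohomology via coderivations}

\subsection{An OCHA as a square-zero operator}

\begin{defn}[\cite{KS}, in the form of \cite{Y1}]
An \emph{OCHA} $(B,A,\ml,\q)$ is an $L_\infty$ algebra $(B,\ml)$ together with
a cochain $\q\in C$ of degree one such that $\q\{\q\}=\widehat\ml(\q)$.
\end{defn}

Fix an OCHA and put $Q=\langle\q\rangle-d_\ml$. This is a coderivation of
degree one, with
\begin{equation}\label{Q}
pQ=\q,\qquad \pi Q=-d_\ml\pi,\qquad Q(\one)=0 .
\end{equation}

\begin{prop}\label{Qsq}
We have $Q^2=0$.
\end{prop}

\begin{proof}
By Lemma \ref{rules}(a), $Q^2\rs Q\otimes Q-Q\otimes Q=0$. Moreover
$\pi Q^2=d_\ml^2\pi=0$ and $pQ^2=\q\{\q\}-\widehat\ml(\q)=0$. Now apply Lemma
\ref{coder}.
\end{proof}

\subsection{The differential and the bracket}
By \eqref{Q}, the map $\delta=[Q,-]$ preserves $\V$. It is a derivation for
composition, and $\delta^2H=Q^2H-HQ^2=0$. Thus $(\V,\delta)$ is a differential
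graded associative algebra, without unit. By Lemma \ref{rules}(b), commutators
of coderivations are coderivations, so $\g$ is a differential graded Lie
subalgebra of $\V$.

\begin{prop}\label{dgla}
Under $C\cong\g$, the map $\delta$ and the commutator become the map
\eqref{delta} and the bracket in \eqref{ops}. Hence $C$ is a differential
graded Lie algebra, and $HH(B;A,A)$ is a graded Lie algebra.
\end{prop}

\begin{proof}
By \eqref{proj} and \eqref{Q},
\begin{align*}
p\,[Q,\langle D\rangle]
&=\q\circ\langle D\rangle-(-1)^{|D|}D\circ(\langle\q\rangle-d_\ml),\\
p\,[\langle D\rangle,\langle E\rangle]
&=D\circ\langle E\rangle-(-1)^{|D||E|}E\circ\langle D\rangle .
\end{align*}
These are the formulas in question.
\end{proof}

\section{Gerstenhaber algebra structure}

In the shifted grading, a \emph{Gerstenhaber algebra} is a graded Lie algebra
with an associative product $\smallsmile$ of degree one such that
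\begin{align}
D\smallsmile E&=(-1)^{(|D|+1)(|E|+1)}E\smallsmile D,\label{comm}\\
[D,E\smallsmile F]&=[D,E]\smallsmile F
+(-1)^{|D|(|E|+1)}E\smallsmile[D,F].\label{leib}
\end{align}

From now on we identify a cochain $D$ with the coderivation $\langle D\rangle$.
In particular, $DE\in\V$ is a composite of operators on $X$. A \emph{cocycle}
is a closed element of $\g$, and $\sim$ denotes equality modulo $\delta(\g)$.
Put
\[
\mu(D,E)=\q\{D,E\}\in\g,\qquad\text{so that}\qquad
D\smallsmile E=(-1)^{|D|+1}\mu(D,E).
\]
The cases $n=2,3$ of Lemma \ref{cut} read
\begin{equation}\label{two}
\langle D,E\rangle\rs D\otimes E,\qquad
\langle D,E,F\rangle\rs\langle D,E\rangle\otimes F+D\otimes\langle E,F\rangle .
\end{equation}
Taking $Q$ as the coderivation in Lemma \ref{rules}(b) gives
\begin{equation}\label{dt}
H\rs\sum_jF_j\otimes G_j\quad\Longrightarrow\quad
\delta H\rs\sum_j\big(\delta F_j\otimes G_j
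+(-1)^{|F_j|}F_j\otimes\delta G_j\big).
\end{equation}

\begin{lem}[The product as a connecting map]\label{conn}
\leavevmode
\begin{enumerate}
\item[(a)] If $D,E$ are cocycles, then $\mu(D,E)=\delta\langle D,E\rangle$, and
this is a cocycle.
\item[(b)] If $H\in\V$ and $H\rs\sum_jD_j\otimes E_j$, where all $D_j,E_j$ are
cocycles, then $\delta H\sim\sum_j\mu(D_j,E_j)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{two} and \eqref{dt}, $\delta\langle D,E\rangle\rs0$, so this
operator lies in $\g$. Since $p\langle D,E\rangle=0$, the corresponding cochain
is $pQ\langle D,E\rangle=\q\{D,E\}$. It is closed because $\delta^2=0$ on $\V$.

(b) By \eqref{two}, $H-\sum_j\langle D_j,E_j\rangle$ lies in $\g$. Apply
$\delta$ and use (a).
\end{proof}

\begin{prop}\label{wd}
The product $\smallsmile$ descends to $HH(B;A,A)$.
\end{prop}

\begin{proof}
A product of cocycles is a cocycle by Lemma \ref{conn}(a). Let $D$ be any
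cochain and $E$ a cocycle. By \eqref{two} and \eqref{dt},
\[
\delta\langle D,E\rangle\rs\delta D\otimes E,\qquad
\delta\langle E,D\rangle\rs(-1)^{|E|}E\otimes\delta D .
\]
Both operators are killed by $\delta$. So Lemma \ref{conn}(b) gives
$\mu(\delta D,E)\sim0$ and $\mu(E,\delta D)\sim0$.
\end{proof}

In the next three proofs, $D,E,F$ are cocycles.

\begin{prop}\label{as}
The product on $HH(B;A,A)$ is associative.
\end{prop}

\begin{proof}
Take $H=\delta\langle D,E,F\rangle$, so that $\delta H=0$. By \eqref{two},
\eqref{dt} and Lemma \ref{conn}(a),
\[
H\rs\mu(D,E)\otimes F+(-1)^{|D|}D\otimes\mu(E,F).
\]
Lemma \ref{conn}(b) gives $\mu(\mu(D,E),F)+(-1)^{|D|}\mu(D,\mu(E,F))\sim0$.
Multiplied by $(-1)^{|E|+1}$, this says
$(D\smallsmile E)\smallsmile F-D\smallsmile(E\smallsmile F)\sim0$.
\end{proof}

\begin{prop}\label{co}
The product on $HH(B;A,A)$ satisfies \eqref{comm}.
\end{prop}

\begin{proof}
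Take $H=DE$. Since $\delta$ is a derivation, $\delta H=0$. Lemmas
\ref{rules}(a) and \ref{conn}(b) give
$\mu(D,E)+(-1)^{|D||E|}\mu(E,D)\sim0$. Multiplying by $(-1)^{|D|+1}$ yields
\eqref{comm}.
\end{proof}

\begin{prop}\label{le}
The bracket and the product on $HH(B;A,A)$ satisfy \eqref{leib}.
\end{prop}

\begin{proof}
Take $H=[D,\langle E,F\rangle]$. Then $\delta H=(-1)^{|D|}[D,\mu(E,F)]$ by
Lemma \ref{conn}(a), while Lemma \ref{rules}(b) gives
\[
H\rs[D,E]\otimes F+(-1)^{|D||E|}E\otimes[D,F].
\]
As $[D,E]$ and $[D,F]$ are cocycles, Lemma \ref{conn}(b) shows that
\[
(-1)^{|D|}[D,\mu(E,F)]\sim\mu([D,E],F)+(-1)^{|D||E|}\mu(E,[D,F]).
\]
Multiplying by $(-1)^{|D|+|E|+1}$ yields \eqref{leib}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{dgla} provides the differential and the graded Lie structure.
Propositions \ref{wd}--\ref{le} provide the product and the remaining axioms.
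\end{proof}

\begin{rmk}
No choices enter the construction. In fact, Lemma \ref{conn} shows that the
structure depends only on $(X,\Delta,Q,\one,\ker\pi)$, because these data
determine $\V$, $\g$, $\delta$ and the relation $\rs$. Any isomorphism between
the data of two OCHAs therefore induces an isomorphism of Gerstenhaber
algebras, even if it does not preserve word length.
\end{rmk}

\end{document}
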